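# CHANGING THE TOLERANCE IN SUBTREE REPRESENTATIONS OF GRAPHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph belongs to $[h,s,t]$ if it can be represented by subtrees of maximum degree at most $s$ in a tree of maximum degree at most $h$, with vertices adjacent exactly when their subtrees share at least $t$ vertices. Jamison and Mulder conjectured that $[h,s,t]\subseteq[h,s,t+1]$ for $t\ge2$. We prove that this holds if and only if $s=h$ or $t\le3$. For representations by paths, we determine all containments between tolerances at least 2.

## 1. INTRODUCTION

An *$(h,s,t)$-representation* of a graph $G$ consists of a host tree of maximum degree at most $h$ and, for each $v\in V(G)$, a subtree $S_v$ of maximum degree at most $s$. Distinct vertices $u,v$ must be adjacent if and only if $S_u$ and $S_v$ share at least $t$ vertices. The number $t$ is the *tolerance*, and $[h,s,t]$ is the class of finite graphs having such a representation. We assume $2\le s\le h\le\infty$, where $\infty$ means that no bound is imposed. These classes were introduced by Jamison and Mulder [8,9].

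The chordal graphs form the class $[\infty,\infty,1]$ (see [4]). The vertex and edge intersection graphs of paths in a tree form $[\infty,2,1]$ and $[\infty,2,2]$ (see [6]). Graphs in $[\infty,2,k+1]$ are called *$k$-EPT graphs*; Golumbic, Lipshteyn, and Stern [7] studied the containments among these classes as $k$ varies. The tolerance needed to represent a given graph is studied in [3], and the effect of the host degree on a restricted type of path representation is studied in [2].

The classes grow with $h$ and with $s$. Jamison and Mulder [9] conjectured that they also grow with the tolerance:
$$[h,s,t]\subseteq[h,s,t+1]\qquad\text{for all } t\ge2 .$$
The restriction on $t$ is needed because $[\infty,2,1]\not\subseteq[\infty,2,2]$ (see [6]). Subdividing all edges of the host equally proves the conjecture for $t\le 3$, and it gives $[h,s,t]\subseteq[h,s,r]$ whenever $r\ge t^2-4t+6$ (see [7,9]). Barbato and Eaton [1] proved that the tolerance can always be raised by one when the host is a subdivision of $K_{1,3}$ and the subtrees are unrestricted.

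We settle the conjecture for every choice of the parameters. It holds when $s=h$ or $t\le3$, by elementary constructions, and it fails in all other cases. In fact, for every finite $s\ge2$ and every $t\ge4$, some graph in $[s+1,s,t]$ does not belong even to $[\infty,s,t+1]$.

For paths we compare any two tolerances. When $h\ge3$ and $t,r\ge2$, we prove that $[h,2,t]\subseteq[h,2,r]$ if and only if
$$r\ge 3t-3\qquad\text{or}\qquad 3t-3-r\ \text{ divides one of }\ t-2,\ \ t-1,\ \ 2t-3. \tag{$*$}$$
This determines all containments among the classes of $k$-EPT graphs. It also replaces the quadratic threshold above by a linear one when $s=2$.

Section 2 contains the constructions. In Section 3 we define graphs whose representations all contain recognizable copies of the leaves of a regular tree. Sections 4 and 5 recover enough of the rest of that tree to prove the negative results for $s=2$ and $s\ge3$, respectively.

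## 2. RAISING THE TOLERANCE

Throughout, $t\ge2$ is the given tolerance and $r\ge2$ is the desired one. We put
$$p=t-1,\qquad q=r-1,\qquad D=3t-3-r=3p-1-q .$$
Thus the two tolerances require $p$ and $q$ common edges. Condition $(*)$ says that $D\le0$ or that $D$ divides one of $p-1$, $p$, $2p-1$. A *$k$-path* is a path with $k$ edges, and $|S|$ denotes the number of vertices of a tree $S$.

**THEOREM 1.** *If $r\ge t$, then $[h,s,t]\subseteq[h,\min\{s+1,h\},r]$. If $k(p-1)<q\le kp$ for some integer $k$, then $[h,s,t]\subseteq[h,s,r]$. In particular, $[h,s,t]\subseteq[h,s,t+1]$ when $s=h$ or $t\le3$.*

**Proof:** Attach a path of $r-t$ new vertices to a vertex of degree at most 1 in the host, and root the host at the far end. Enlarge each subtree by adding the $r-t$ nearest proper ancestors of its top vertex. The new subtrees have maximum degree at most $\min\{s+1,h\}$.

Consider two original subtrees $S,S^*$, with the top of $S^*$ at least as deep as the top of $S$. If they intersect, then their intersection gains precisely the $r-t$ vertices added to $S^*$. If they are disjoint, then their new intersection is contained in the set of those $r-t$ vertices. This proves the first statement.

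For the second, replace every edge by a $k$-path, both in the host and in the subtrees. This multiplies the number of edges in each intersection by $k$. Taking $k=2$ permits $q=p+1$ when $p\le2$. ∎

For paths we can do better by letting the amount of subdivision depend on the depth. We use the classical balanced sequences $\lfloor\lambda(n+1)\rfloor-\lfloor\lambda n\rfloor$.

**THEOREM 2.** *If $(*)$ holds, then $[h,2,t]\subseteq[h,2,r]$.*

**Proof:** By Theorem 1, we may assume that $p\ge2$. Root the host, and let $\lambda\ge1$ be a real number. Replace each edge joining depths $n$ and $n+1$ by a path with $\lfloor\lambda(n+1)\rfloor-\lfloor\lambda n\rfloor$ edges.

A path in the original host descends from its top vertex along two arms, of lengths $a,b\ge0$. Its new length lies between $\lfloor\lambda a\rfloor+\lfloor\lambda b\rfloor$ and $\lceil\lambda a\rceil+\lceil\lambda b\rceil$. It therefore suffices to choose $\lambda$ so that
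$$\lfloor\lambda a\rfloor+\lfloor\lambda b\rfloor\ge q\ \text{ when } a+b=p,\qquad \lceil\lambda a\rceil+\lceil\lambda b\rceil\le q-1\ \text{ when } a+b=p-1. \tag{1}$$

If $D\le0$, let $\lambda=(q+1)/p\ge3$. The first sum exceeds $\lambda p-2=q-1$. The second is less than $\lambda(p-1)+2=q+3-\lambda\le q$.

If $D>0$, then $(*)$ provides $j\in\{1,2\}$ and a positive integer $d$ with $jp-1\le Dd\le j(p-1)+1$. Let $\lambda=3-j/d$. When $a+b=p$, we have
$$\lceil ja/d\rceil+\lceil jb/d\rceil\le (jp+2d-2)/d<D+2,$$
so the first sum in (1) is at least $3p-(D+1)=q$. When $a+b=p-1$, we have
$$\lfloor ja/d\rfloor+\lfloor jb/d\rfloor\ge (j(p-1)-2d+2)/d>D-2,$$
so the second sum is at most $3(p-1)-(D-1)=q-1$. ∎

## 3. TEST GRAPHS AND ANCHORS

Fix a finite $s\ge2$ and a positive integer $R$. Let $T$ be the tree with center $o$ in which every leaf has distance $R$ from $o$ and every other vertex has degree $s+1$. Let $\Omega$ be its set of leaves. For nonempty $X\subseteq\Omega$, let $T[X]$ be the smallest subtree containing $X$. Call $X$ *admissible* if $T[X]$ has maximum degree at most $s$. Sets of one or two leaves are admissible, and we write them without braces.

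Let $\beta=2^{s^r}$. In a tree of maximum degree at most $s$, at most $s^r$ vertices lie within distance $r-1$ of a given vertex. Hence each vertex lies in at most $\beta$ subtrees with $r$ vertices.

Attach to each $a\in\Omega$ a path of $\beta r2^{|\Omega|}t$ new vertices, called the *leg* at $a$. Divide it into $\beta r2^{|\Omega|}$ disjoint *segments* of $t$ consecutive vertices. In this enlarged tree take the following subtrees:

- every segment;
- for each admissible $X$, the tree $T[X]$ extended along the legs at all elements of $X$.

The *test graph* $G_R$ is the graph represented by these subtrees with tolerance $t$. By construction, $G_R\in[s+1,s,t]$.

Suppose that $G_R$ has an $(\infty,s,r)$-representation in a host tree $H$. Write $S_\sigma$ and $S_X$ for the subtrees assigned to a segment $\sigma$ and an admissible set $X$. For disjoint admissible sets $X,Y$, we have
$$|T[X]\cap T[Y]|\ge t\quad\Longleftrightarrow\quad |S_X\cap S_Y|\ge r. \tag{2}$$
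The legs allow us to locate the leaves of $T$ within $H$.

**LEMMA 1.** *For each $a\in\Omega$ there is a vertex $a'$ of $H$ such that, for every admissible $X$, we have $a'\in S_X$ if and only if $a\in X$.*

**Proof:** Let $\sigma$ be a segment of the leg at $a$. Together with the admissible sets containing $a$, it forms a clique in $G_R$. Pairwise intersecting subtrees of a tree have a common vertex (see [5]), so the subtrees assigned to this clique share a vertex $z_\sigma$.

The tree $S_\sigma\cap S_a$ has at least $r$ vertices, so it has an $r$-vertex subtree containing $z_\sigma$. Distinct segments are nonadjacent, and hence they yield distinct $r$-vertex subtrees of $S_a$. It follows that no vertex serves as $z_\sigma$ for more than $\beta$ segments. Thus there are at least $r2^{|\Omega|}$ distinct vertices $z_\sigma$, all in $S_a$.

For each admissible $Y$ not containing $a$, we have $|S_a\cap S_Y|<r$. Hence some $z_\sigma$ avoids all such $S_Y$, and we take it as $a'$. ∎

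We call $a'$ the *anchor* of $a$. Let $H[X]$ be the smallest subtree of $H$ containing the anchors of $X$. If $X$ is admissible, then $H[X]\subseteq S_X$.

The anchors are distinct. No anchor $a'$ lies on the path joining two others $b',c'$, since $S_{bc}$ contains that path and avoids $a'$. This is the betweenness argument that Lin, Sen, and West [10, Lemma 2] use to obtain asteroidal collections of subtrees. It shows that when $|X|\ge2$, the leaves of $H[X]$ are exactly the anchors of $X$.

The *branches* at an internal vertex $x$ of $T$ are the $s+1$ sets into which the components of $T-x$ divide $\Omega$. We say that $x$ is *preserved* if some non-anchor vertex $x'$ of $H$ induces the same partition. That is, two anchors lie in the same component of $H-x'$ exactly when their leaves lie in the same branch at $x$.

The *median* of three vertices of a tree is the vertex common to the three paths joining them. If $x$ is preserved, then $x'$ is the median of any three anchors from distinct branches at $x$, so $x'$ is unique. Distinct preserved vertices induce distinct partitions and thus have distinct images.

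**LEMMA 2.** *Let $x,y$ be distinct preserved vertices, and let $B$ be the branch at $x$ in the direction of $y$. Then $y'$ lies in the component of $H-x'$ containing the anchors of $B$. Consequently, if a preserved vertex separates two preserved vertices in $T$, then its image separates their images in $H$.*

**Proof:** At least two branches at $y$ are contained in $B$. Hence $y'\in H[B]$, and $H[B]$ lies in the stated component. ∎

## 4. PATHS AND DIVISIBILITY

In this section $s=2$ and $p\ge2$. We show that a representation of $G_R$ contains a subdivision of the central part of $T$. We then study the lengths of the subdivided edges.

**LEMMA 3.** *Let $A,B$ be disjoint subsets of $\Omega$, each with at least two elements. The distance from $T[A]$ to $T[B]$ is at least $p$ if and only if the distance from $H[A]$ to $H[B]$ is at least $q$.*

**Proof:** Let $a,b,c,d$ be distinct leaves. The tree $S_{bc}\cup S_{cd}$ contains $b'$ and avoids $a'$. Hence $S_{cd}$ lies in the component of $H-a'$ containing $b'$. Similarly, it lies in the component of $H-b'$ containing $a'$. Since $S_{ab}$ is a path, this gives $S_{ab}\cap S_{cd}\subseteq H[ab]$. By symmetry,
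$$S_{ab}\cap S_{cd}=H[ab]\cap H[cd].$$
By (2), $T[ab]$ and $T[cd]$ share at least $p$ edges if and only if $H[ab]$ and $H[cd]$ share at least $q$ edges.

It remains to apply the following observation in $T$ and in $H[\Omega]$. The distance between the subtrees spanned by disjoint leaf sets $A,B$ is the minimum number of edges shared by the $a,b$-path and the $c,d$-path, over distinct $a,c\in A$ and distinct $b,d\in B$.

If the spanned subtrees are disjoint, then all these paths contain the path joining the subtrees. We obtain equality by choosing $a,c$ in different directions from one end of that path and $b,d$ in different directions from the other end.

If the spanned subtrees share a vertex $v$, then $v$ is not a leaf. Choose $a,c$ in different directions from $v$, and likewise $b,d$. If a direction is used twice, name the leaves so that it is used by $a$ and $b$. The two paths then share no edge. ∎

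**LEMMA 4.** *Every vertex $x$ of $T$ at distance at least $p$ from all leaves is preserved.*

**Proof:** Let $B_1,B_2,B_3$ be the branches at $x$, and let $H_i=H[B_i]$. Choose a vertex $z$ at distance $p-1$ from $x$ in the direction of $B_3$. Let $Z\subseteq B_3$ be the union of the two branches at $z$ pointing away from $x$.

The tree $T[Z]$ has distance $p$ from each of $T[B_1]$ and $T[B_2]$, but distance $p-1$ from $T[B_1\cup B_2]$. By Lemma 3, some vertex $v$ of $H[B_1\cup B_2]$ is closer to $H[Z]$ than is any vertex of $H_1\cup H_2$. Hence $H_1$ and $H_2$ are disjoint, and $v$ is an interior vertex of the path joining them. By symmetry, $H_1,H_2,H_3$ are pairwise disjoint.

If deleting $H_2$ separated $H_1$ from $H_3$, then it would also separate $v$ from $H[Z]$. A vertex of $H_2$ would then be closer to $H[Z]$ than $v$ is, a contradiction. By symmetry, none of the three subtrees separates the other two.

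Choose one vertex from each $H_i$. Their median lies in no $H_i$, and deleting it puts $H_1,H_2,H_3$ in distinct components. This median is $x'$. ∎

**LEMMA 5.** *If $[3,2,t]\subseteq[\infty,2,r]$, then the edges of the infinite rooted binary tree can be given weights in $\{1,\dots,q-1\}$ so that every $p$-path has weight at least $q$ and every $(p-1)$-path has weight at most $q-1$.*

**Proof:** For each $R>p$, take an $(\infty,2,r)$-representation of $G_R$. By Lemma 4, the vertices within distance $R-p$ of $o$ are preserved. Give each edge $xy$ among them weight equal to the distance from $x'$ to $y'$.

Consider a path $x_0,\dots,x_k$ among these vertices, with $k\ge1$. By Lemma 2, its weight is the distance from $x_0'$ to $x_k'$. Let $A$ be the union of the two branches at $x_0$ pointing away from $x_k$, and define $B$ symmetrically. The distance from $T[A]$ to $T[B]$ is $k$. By Lemma 2, the path joining $H[A]$ to $H[B]$ has ends $x_0'$ and $x_k'$.

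Lemma 3 now shows that the weight is at least $q$ if and only if $k\ge p$. In particular, each edge has weight at most $q-1$. We thus have suitable weightings of complete binary trees of every finite depth, using a fixed finite set of weights. König's Infinity Lemma completes the proof. ∎

Fix such a weighting, and give an edge of weight $w$ the *value* $3-w$. The value of a path is the sum of the values of its edges. Edge values are bounded integers, possibly negative, and
$$\text{$p$-paths have value at most } D+1,\qquad \text{$(p-1)$-paths have value at least } D-1. \tag{3}$$
Let $\theta=2D/(2p-1)$. For a vertex $x$, let $F_x(c)$ be the average value of the $2^c$ descending $c$-paths starting at $x$.

**LEMMA 6.** *For every vertex $x$ and $0\le c\le p-1$,*
$$\theta\left(c+\tfrac12\right)-1\ \le\ F_x(c)\ \le\ \theta\left(c-\tfrac12\right)+1 .$$

**Proof:** Let $\delta(n)=F_x(n)-\theta n$ and $\kappa=1-\theta/2$. We must show that $|\delta(c)|\le\kappa$.

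Choose uniformly a descendant of $x$ at distance $n$, and order its two children at random. Descend randomly from it for $a$ steps through the first child and for $b$ steps through the second. This produces an $(a+b)$-path with expected value $F_x(n+a)+F_x(n+b)-2F_x(n)$. Since $D+1-\theta p=\kappa$ and $D-1-\theta(p-1)=-\kappa$, (3) yields
$$\delta(n+a)+\delta(n+b)-2\delta(n)\ \begin{cases}\le\kappa&\text{if } a+b=p,\\ \ge-\kappa&\text{if } a+b=p-1.\end{cases}$$

Let $K$ be the supremum of $|\delta(n+a)-\delta(n)|$ over $n\ge0$ and $1\le a\le p-1$. It is finite because the edge values are bounded. For such $n$ and $a$, we have
$$2\big(\delta(n+a)-\delta(n)\big)\le\kappa+\delta(n+a)-\delta(n+p-a)\le\kappa+K$$
and
$$2\big(\delta(n+a)-\delta(n)\big)\ge-\kappa+\delta(n+a)-\delta(n+p-1-a)\ge-\kappa-K .$$
Hence $2K\le\kappa+K$, so $K\le\kappa$. Since $\delta(0)=0$, the result follows. ∎

Combining these averages with the integrality of the values gives the divisibility condition.

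**THEOREM 3.** *For $3\le h\le\infty$ and $t,r\ge2$, we have $[h,2,t]\subseteq[h,2,r]$ if and only if $(*)$ holds. If $(*)$ fails, then $[3,2,t]\not\subseteq[\infty,2,r]$.*

**Proof:** By Theorem 2, it suffices to derive $(*)$ from $[3,2,t]\subseteq[\infty,2,r]$. We may assume that $D\ge2$, which implies $p\ge2$, and that $D$ does not divide $2p-1$. Take the edge values obtained from Lemma 5.

Let $m\ge0$ be the integer nearest to $1/\theta=(2p-1)/(2D)$. Since $D$ does not divide $2p-1$, we have $|m-1/\theta|<1/2$. We will prove that $Dm\in\{p-1,p\}$.

For $0\le c\le p-1$, Lemma 6 gives $F_x(c)>0$ when $c\ge m$, and $F_x(c)<2$ when $c\le m$. Since values are integers, the following hold for $c$ in this range.

(a) If $c\ge m$, then every vertex starts a descending $c$-path of value at least 1.

(b) If $c\le m$, then every vertex starts a descending $c$-path of value at most 1.

Some vertex has positive values on both edges to its children. Otherwise we could descend along a $(p-1)$-path of value at most $0<D-1$, contradicting (3). These two edges form a 2-path $Q$ of value at least 2. We use it to prove one more statement.

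(c) If $\ell\ge0$ is an integer with $D\ell\le p-2$, then there are a length $c$ with $\ell\le c\le p-2$ and a vertex from which all descending $c$-paths have value at most 0.

To see this, write $p-2$ as a sum of $D$ integers that are each at least $\ell$. If (c) failed, then we could extend one end of $Q$ by successive descending paths of these lengths, each with value at least 1. The resulting $p$-path would have value at least $D+2$, contradicting (3).

Applying (c) with $\ell=m$ would contradict (a), so $Dm\ge p-1$. In particular, $m\ge1$. We also have
$$D(m-1)<D/\theta-D/2\le p-\tfrac32,$$
so $D(m-1)\le p-2$. Now apply (c) with $\ell=m-1$. By (a), the resulting length $c$ equals $m-1$. Joining two descending paths through different children of the resulting vertex gives a $(2m-2)$-path $P$ of value at most 0. (If $m=1$, then $P$ is a single vertex.) Note that $2m-2\le p-2$.

Suppose that $Dm\ge p+1$. Then
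$$0<p-1-(2m-2)\le(D-2)m .$$
By (b), we can extend $P$ to a $(p-1)$-path using at most $D-2$ descending paths, each of length at most $m$ and value at most 1. This path has value at most $D-2$, contradicting (3). Hence $Dm\in\{p-1,p\}$, and $(*)$ holds. ∎

For example, when $h\ge3$ we have $[h,2,10]\subseteq[h,2,r]$ exactly for $r\in\{10,18,19\}$ and for $r\ge23$. In general, $(*)$ fails when $p<D<2p-1$, which means $t<r<2t-2$. For $t\ge4$ this range includes $r=t+1$.

## 5. SUBTREES WITH BRANCH POINTS

We now let $3\le s<\infty$, $p\ge3$, and $r=t+1=p+2$. We take $R=4p+s$ and suppose that $G_R$ has an $(\infty,s,r)$-representation. Lemma 3 is no longer available, since $S_X$ may leave $H[X]$ at an interior vertex and gain extra overlap there. Instead we count *branch points*, meaning vertices of degree at least 3. In a tree with $n\ge2$ leaves,
$$\sum_{v\text{ a branch point}}(\deg v-2)=n-2. \tag{4}$$

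**LEMMA 7.** *If $Z\subseteq\Omega$ and $y$ has degree at least $s+1$ in $H[Z]$, then $y=x'$ for a preserved vertex $x$. Moreover, the degrees of $y$ in $H[Z]$ and of $x$ in $T[Z]$ both equal $s+1$.*

**Proof:** The vertex $y$ is not an anchor. The components of $H-y$ partition $\Omega$, through the anchors, into nonempty sets $A_1,\dots,A_k$ with $k\ge s+1$. If $X$ consists of $s+1$ leaves from distinct classes, then $y$ has degree $s+1$ in $H[X]$, so $X$ is not admissible. Thus $T[X]$ is a subdivided star.

Choose $a_i\in A_i$ for $1\le i\le s+1$. Let $x$ be the center of their star, and let $B_i$ be the branch at $x$ containing $a_i$. Replace $a_i$ by any leaf $a$ lying in $A_i$ or in a class $A_j$ with $j>s+1$. We again obtain a subdivided star. Its center is still $x$, since $s\ge3$ of its leaves are unchanged. Hence $a\in B_i$.

No leaf lies in every $B_i$, so $k=s+1$ and $A_i=B_i$ for all $i$. Thus $y=x'$, and $Z$ meets all $s+1$ branches at $x$. ∎

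Let $C$ be a path of internal vertices of $T$. A *transversal* for $C$ is a set $Z\subseteq\Omega$ with exactly one element in each component of $T-V(C)$. The *core* of $H[Z]$ is its smallest subtree containing all its branch points.

**LEMMA 8.** *If $C$ has $p$ vertices and $Z$ is a transversal for $C$, then the core of $H[Z]$ has at most $p+1$ vertices.*

**Proof:** We may assume that the core has at least two vertices. We form two matchings on $Z$.

Each vertex of $C$ is adjacent to at least $s-1\ge2$ components of $T-V(C)$. Pair the elements of $Z$ in two of them. These pairs form the first matching.

From each leaf of the core, at least two paths in $H[Z]$ lead away from the core to anchors, with no further branching. Pair two of the corresponding elements of $Z$. These pairs form the second matching.

A union of two matchings is bipartite, so $Z$ has a partition $X,Y$ that splits every pair. By the first matching, each of $T[X]$ and $T[Y]$ omits an edge at every vertex of $C$. Hence $X$ and $Y$ are admissible. Also $T[X]\cap T[Y]\subseteq C$, so (2) gives $|S_X\cap S_Y|\le p+1$.

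By the second matching, both $H[X]$ and $H[Y]$ contain the path joining any two leaves of the core. Thus the core lies in $S_X\cap S_Y$. ∎

We use this bound first to find one preserved vertex and then to find a long path of them.

**LEMMA 9.** *Every path of $p+s$ internal vertices of $T$ contains a preserved vertex.*

**Proof:** Let $N=p+s$, and suppose that the path $L=x_1,\dots,x_N$ has no preserved vertex. For each $i$, choose a set $Z_i$ of $s-1$ leaves from distinct components of $T-V(L)$ adjacent to $x_i$. Let $Z=\bigcup Z_i$.

For $U\subseteq Z$, let $\operatorname{br}(U)$ be the set of branch points of $H[U]$. This set grows with $U$. All branch points of $T[Z]$ lie on $L$, so by Lemma 7 the maximum degree of $H[Z]$ is at most $s$. Hence (4) gives
$$|U|-2\le(s-2)\,|\operatorname{br}(U)|. \tag{5}$$

For $1\le i\le N-p+1$, let $U_i=Z_i\cup\dots\cup Z_{i+p-1}$. Since $p\ge3$, we have $|U_i|-2=(s-1)p-2>(s-2)p$. Thus $|\operatorname{br}(U_i)|\ge p+1$. For each $z\in Z$, the set $U_i\cup\{z\}$ extends to a transversal for $x_i,\dots,x_{i+p-1}$. Lemma 8 therefore yields
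$$|\operatorname{br}(U_i)|=p+1\qquad\text{and}\qquad \operatorname{br}(U_i\cup\{z\})=\operatorname{br}(U_i)\ \text{ for all } z\in Z. \tag{6}$$

Consecutive trees $H[U_i]$ intersect, so their union is $H[Z]$. A branch point $v$ of $H[Z]$ thus lies in some $H[U_i]$, and it is not a leaf there. If it had degree 2 there, then adding one suitable element of $Z$ would make it a branch point, contradicting (6). Hence $\operatorname{br}(Z)=\bigcup_i \operatorname{br}(U_i)$.

For $i\le N-p$, choose $y\in Z_i$ and $z\in Z_{i+p}$, and let $W=(U_i\cap U_{i+1})\cup\{y,z\}$. Since $|W|-2=(s-1)(p-1)$, (5) gives $|\operatorname{br}(W)|\ge p$. By (6), $\operatorname{br}(W)$ lies in both $\operatorname{br}(U_i)$ and $\operatorname{br}(U_{i+1})$. Thus each successive set $\operatorname{br}(U_{i+1})$ adds at most one vertex to the union, and
$$|\operatorname{br}(Z)|\le(p+1)+(N-p)=N+1 .$$
Now (5) gives $(s-1)N-2\le(s-2)(N+1)$. This says that $N\le s$, a contradiction. ∎

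A neighbor $y$ of a preserved vertex $x$ is *tight* if $y$ is preserved and $x'y'$ is an edge of $H$.

**LEMMA 10.** *If $x$ is preserved and has distance at least $p$ from all leaves, then at most one neighbor of $x$ is not tight.*

**Proof:** Given two neighbors $y_1,y_2$ of $x$, we show that one of them is tight. Extend $y_1,x,y_2$ to a path $C$ of $p$ internal vertices, and let $Z$ be a transversal for $C$. Let $C_i$ be the component of $C-x$ containing $y_i$, and let $c_i=|C_i|$.

The branch at $x$ in the direction of $y_i$ contains $(s-1)c_i+1$ elements of $Z$. Let $K_i$ be the component of $H[Z]-x'$ containing their anchors. Apply (4) to the tree consisting of $K_i$ and the extra leaf $x'$. It shows that $\deg v-2$ sums to $(s-1)c_i$ over the branch points $v$ of $H[Z]$ lying in $K_i$. By Lemma 7, each term is at most $s-1$. Hence $K_i$ contains at least $c_i$ branch points.

The core contains $x'$, and by Lemma 8 it has at most $p+1=c_1+c_2+2$ vertices. Hence for some $i$ the tree $K_i$ contains exactly $c_i$ vertices of the core, all of degree $s+1$ in $H[Z]$. By Lemma 7, they are images of preserved vertices of $C$. By Lemma 2, those vertices lie in $C_i$, and so they are all the vertices of $C_i$. In particular, $y_i$ is preserved.

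Since the core is connected, $x'$ is adjacent to $v'$ for some $v\in C_i$. If $v\ne y_i$, then Lemma 2 implies that $y_i'$ separates $x'$ from $v'$, which is impossible. Hence $y_i$ is tight. ∎

**THEOREM 4.** *If $3\le s<\infty$ and $t\ge4$, then $[s+1,s,t]\not\subseteq[\infty,s,t+1]$.*

**Proof:** We derive a contradiction from the supposed representation of $G_R$. By Lemma 9, there is a preserved vertex $x_0$ within distance $p+s-1$ of $o$. Since $R=4p+s$, repeated use of Lemma 10 gives a path $x_0,\dots,x_{2p-1}$ of preserved vertices such that $x_0',\dots,x_{2p-1}'$ is a path in $H$.

Extend $x_0,\dots,x_{2p-1}$ to a path joining two leaves $a,b$ of $T$. The tree $S_{ab}$ contains every $x_k'$. At each $x_k$ there are $s-1$ *side branches* containing neither $a$ nor $b$. Each determines a *side edge* of $H$, leading from $x_k'$ toward the anchors of that branch. Call a side edge *marked* if it belongs to $S_{ab}$.

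Given $0\le i<j\le2p-1$, select one side branch to omit at each $x_k$ with $i<k<j$. Form $X$ by taking one leaf from every other side branch at $x_i,\dots,x_j$. Then $X$ meets exactly $s$ branches at each of $x_i,\dots,x_j$. It is admissible, it avoids $a$ and $b$, and $T[X]\cap T[ab]$ is the path $x_i,\dots,x_j$.

Each vertex of the path $P=x_i',\dots,x_j'$ has degree $s$ in $H[X]$, so $S_X$ has no additional edges at these vertices. Thus $S_X\cap S_{ab}$ is a tree containing $P$. Its edges leaving $P$ are exactly the marked edges along $P$ whose branches were not omitted.

First take $j=i+p-1$. By (2), $|S_X\cap S_{ab}|\le p+1$, so at most one edge leaves $P$. Nothing is omitted at $x_i$ or $x_j$, and every index in $\{0,\dots,2p-1\}$ occurs as $i$ or $j$ for some such pair. Hence each $x_k'$ has at most one marked edge. Since $s-1\ge2$, we may now choose to omit only branches with unmarked edges. Taking $i=0$ and $i=p$ shows that there are at most two marked edges in all.

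Next take $j=i+p$, and omit the branch of every marked edge at an interior vertex of $P$. By (2), $|S_X\cap S_{ab}|\ge p+2$, so some edge leaves $P$. Hence $x_i'$ or $x_{i+p}'$ has a marked edge. This holds for $0\le i\le p-1$, so there are at least $p\ge3$ marked edges, a contradiction. ∎

**THEOREM 5.** *For $2\le s\le h\le\infty$ and $t\ge2$, we have $[h,s,t]\subseteq[h,s,t+1]$ if and only if $s=h$ or $t\le3$.*

**Proof:** Sufficiency is part of Theorem 1. If $s<h$ and $t\ge4$, then Theorem 3 (for $s=2$) or Theorem 4 (for $s\ge3$) provides a graph in $[s+1,s,t]$ that is not in $[\infty,s,t+1]$. This graph lies in $[h,s,t]$ and not in $[h,s,t+1]$. ∎

Two questions remain. For $3\le s<h$, which tolerances $r>t+1$ satisfy $[h,s,t]\subseteq[h,s,r]$, and does the answer depend on $h$? Also, our test graphs are very large. How many vertices does the smallest graph in $[3,2,4]\setminus[\infty,2,5]$ have?
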